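\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tcolorbox,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}

\title{On the Sample Complexity of a Benign Landscape\\ in Robust Rank-One Matrix Sensing}
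\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The factorized least-squares loss for recovering an $n\times n$ rank-one matrix has no spurious local minimizers once it is built from $O(n)$ Gaussian measurements. Li, Zhu, So, and Vidal asked whether its robust counterpart, the $\ell_1$-loss, has spurious local minimizers. We show that for noiseless rank-one sensing the answer changes at $m\approx 2^n$ measurements. If $m\gg n2^n$, then with high probability the two ground-truth factors are the only local minimizers. If $m\ll 2^n/n$ and $m$ exceeds a fixed power of $n$, then with high probability spurious local minimizers exist, and their number is $\sqrt{2^n/m}$ up to a polynomial factor. Thus the benign population landscape does pass to the empirical loss, but only at an exponential sample size. The upper bound rests on a second-order obstruction along the active manifolds. The lower bound uses a weighted second moment, in which nearby minimizers are controlled by comparison with a convex problem.
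\end{abstract}

\section{Introduction}

The standard explanation for the success of local search in low-rank recovery is that the landscape is \emph{benign}, by which we mean that every local minimizer is global. For the least-squares loss and a rank-one signal, this holds with $O(n)$ Gaussian measurements~\cite{BNS}. When outliers are a concern, one minimizes instead
\begin{equation}\label{eq:f}
f(u):=\sum_{i=1}^m\bigl|\ip{A_i}{uu^\top}-y_i\bigr|,\qquad u\in\R^n .
\end{equation}
Li, Zhu, So, and Vidal~\cite{LZSV} proved that this loss and its higher-rank versions are sharp and weakly convex at the optimal sample size. They also observed that the subgradient method succeeds from random initial points, and they closed their paper by asking whether spurious local minimizers exist.

We study the most favorable instance of this question: the $A_i$ are Gaussian, the rank is specified exactly, and $y_i=\ip{A_i}{u^\star u^{\star\top}}$ contains no outliers. Then $\E f(u)$ is a multiple of $\|uu^\top-u^\star u^{\star\top}\|_F$, which is benign. For smooth losses, population geometry passes to the sample through concentration of gradients and Hessians~\cite{MBM}. Kinks break this argument, however finely they are spaced.

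\begin{example}\label{ex:kink}
Let $\phi_\delta$ be the piecewise linear interpolant of $t^2/2$ on $\delta\mathbb Z$, and let $g(t)=\phi_\delta(t)-Ht^2/2+\xi t$ with $H>1$. As $\delta\to0$, the values and subgradients of $g$ converge uniformly to those of a strictly concave function. However,
\[
\partial g(k\delta)=(1-H)k\delta+\xi+[-\delta/2,\delta/2].
\]
Averaged over one period in $\xi$, the number of local minimizers is therefore $1/(H-1)$ for every $\delta$.
\end{example}

It is thus unclear whether \emph{any} amount of data makes \eqref{eq:f} benign. For robust phase retrieval, spurious minimizers do survive as $m\to\infty$~\cite{WDJ}. This leads to the following question.

\begin{tcolorbox}
\emph{Does the $\ell_1$-loss for matrix sensing ever become benign, and if so, after how many measurements?}
\end{tcolorbox}

We locate the threshold within a factor of about $n$ of $2^n$.

\begin{enumerate}
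\item \textit{A benign landscape above the threshold.} For $m\ge n^{10}$, the expected number of spurious local minimizers is at most $(1+o(1))\sqrt{\pi n2^n/(8m)}$ (Theorem~\ref{thm:upper}). To our knowledge, this is the first result that excludes all spurious local minimizers of \eqref{eq:f} with Gaussian sensing matrices.
\item \textit{A matching lower bound.} For $n^K\le m\ll2^n/n$, where $K$ is an absolute constant, spurious local minimizers exist with probability tending to one, and their number matches the upper bound up to a factor of about $n$ (Theorem~\ref{thm:lower}). Hence a guarantee of the form ``benign with high probability for all $m\ge m_0(n)$'' is true if $m_0\gg n2^n$ and false if $m_0\ll2^n/n$.
\end{enumerate}

The threshold reflects a competition near the origin, where the spurious minimizers lie. Along $u^\star$, the loss resembles Example~\ref{ex:kink} with $H$ of order $\sqrt{m/n}$, which costs a factor $\sqrt{n/m}$. The remaining directions contribute $2^{(n-1)/2}$, the Jacobian of $a\mapsto aa^\top$ on the unit sphere. The same Jacobian governs the number of real roots of random quadratic systems~\cite{EK}.

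\subsection{Related Work}

\paragraph*{Robust low-rank recovery}
The guarantees in~\cite{LZSV,CCD} concern a neighborhood of the ground truth. With an overestimated rank and outliers, the ground truth can be a strict saddle~\cite{MF} that has no identifiable manifold~\cite{WMF}. The latter paper splits each Gaussian sensing matrix, at the ground truth, into a part that determines the Jacobian and an independent part that enters only at second order. Section~\ref{sec:upper} uses this splitting at an arbitrary critical point. When the matrix is observed entry by entry, the symmetric rank-one $\ell_1$-loss is benign~\cite{GS,JL}.

\paragraph*{Nonsmooth empirical landscapes}
Davis, Drusvyatskiy, and Paquette~\cite{DDP} located the stationary points of robust phase retrieval. The work closest to ours is by Wang, D\'iaz, and Jiang~\cite{WDJ}. For robust phase retrieval in a fixed dimension $n\ge4$, they show that sharp spurious minimizers exist with limiting probability at least $0.136$ as $m\to\infty$. Like them, we count well-conditioned vertices in a thin region by one-point and two-point Kac--Rice formulas. Their minimizers accumulate on a sphere of population saddles, which has no analogue in \eqref{eq:f}. Here the dimension grows, the probability tends to one, and the minimizers eventually disappear.

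\paragraph*{Counting critical points}
The link between Kac--Rice determinants and eigenvalue densities is developed in~\cite{Fy,ABC}, and Subag~\cite{Sub} carried out the second moment method for critical points of spherical spin glasses. Reweighting solutions to repair a second moment is familiar from random satisfiability~\cite{AP}. Our weight is a determinant, chosen so that the weighted number of minimizers behaves like the number of eigenvalues of a Gaussian matrix in an interval.

\subsection{Organization}
Section~\ref{sec:prelim} collects notation and tools. Sections~\ref{sec:upper} and~\ref{sec:lower} treat the two sides of the threshold, and Section~\ref{sec:conclusion} lists what remains open. The estimates for pairs of minimizers are proved in Appendix~\ref{app}.

\section{Notation and Basic Constructions}\label{sec:prelim}

We write $|\cdot|$ for the Euclidean and Frobenius norms, $\|\cdot\|$ for the operator norm, and $P_V$ for the orthogonal projection onto $V$. The unit sphere of $\R^k$ has area $\Omega_k=2\pi^{k/2}/\Gamma(k/2)$. Limits are taken as $n\to\infty$, and $c,C>0$ denote absolute constants. We set
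\[
N:=n-1,\qquad D:=n-2,\qquad \mu:=\sqrt{2/\pi}.
\]
A $\mathrm{GOE}(k)$ matrix is a standard Gaussian vector in the space of symmetric $k\times k$ matrices. Its diagonal and off-diagonal entries have variances $1$ and $1/2$. The $A_i$ are independent $\mathrm{GOE}(n)$ matrices; matrices with i.i.d.\ standard normal entries give the same loss. By scaling, $e:=u^\star$ is a unit vector. We put
\[
M_u:=uu^\top-ee^\top,\qquad r_i(u):=\ip{A_i}{M_u},
\]
and let $\cN$ be the number of local minimizers of $f=\sum_i|r_i|$ other than $\pm e$.

\subsection{Gaussian Zeros and Determinants}

The following form of the Kac--Rice formula~\cite[Chapter~6]{AW} results from applying Sard's theorem and the coarea formula on the manifold $\{F=0\}$.

\begin{lemma}[Kac--Rice formula]\label{lem:KR}
Let $A$ be a finite-dimensional standard Gaussian vector. Let $F(x,A)\in\R^l$ be smooth in $x$ on an open subset of $\R^k$, and linear and surjective in $A$ for each $x$. Almost surely, $0$ is a regular value of $F(\cdot,A)$. If $l=k$, then for every Borel $\psi\ge0$,
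\[
\E\sum_{x:\,F(x,A)=0}\psi(x,A)=\int p_{F(x)}(0)\,\E\bigl[|\det D_xF|\,\psi\bigm|F(x,A)=0\bigr]\,dx,
\]
where $p_{F(x)}$ is the density of $F(x,A)$.
\end{lemma}

If an $n\times n$ matrix $J$ has independent centered Gaussian rows with covariances at most the identity, then
\begin{equation}\label{eq:det}
\begin{gathered}
\E(\det J)^2\le n!,\qquad \E(\det J)^4\le Cn^2(n!)^2,\\
\E(\det J)^8\le n^C(n!)^4,\qquad \bigl(\E(\det J)^{4n}\bigr)^{1/n}\le C^n(n!)^2 .
\end{gathered}
\end{equation}
Indeed, convexity in each row reduces these bounds to standard rows, for which $(\det J)^2$ is a product of independent variables $\chi_1^2,\dots,\chi_n^2$.

\subsection{The Gaussian Orthogonal Ensemble}

Let $G_k\sim\mathrm{GOE}(k)$ and $\alpha_k:=1/(\sqrt2\,\Gamma(k/2))=2^{-3/2}\pi^{-k/2}\Omega_k$. We abbreviate $G_k+x\,\mathrm{Id}$ to $G_k+x$. By the joint eigenvalue density, the first two correlation functions of $-G_N$ are
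\begin{align}
\varrho_1(x)&=\alpha_Ne^{-x^2/2}\,\E|\det(G_{N-1}+x)|,\label{eq:rho1}\\
\varrho_2(x,x')&=\alpha_N\alpha_{N-1}|x-x'|\,e^{-(x^2+x'^2)/2}\,\E|\det(G_{N-2}+x)\det(G_{N-2}+x')|.\label{eq:rho2}
\end{align}
Outside an event of probability $O(N^{-10})$, the number of eigenvalues in any interval is within $N^{o(1)}$ of its semicircle prediction~\cite[Theorem~2.2]{EYY}. For the window $\cX:=(\sqrt N-1,\sqrt N+1)$, this gives
\begin{equation}\label{eq:rigid}
\mathcal E:=\int_\cX\varrho_1=(2/\pi+o(1))\sqrt n,\qquad \int_{\cX^2}\varrho_2=(1+o(1))\,\mathcal E^2 .
\end{equation}
The next bound is derived in Appendix~\ref{app:char} from an identity of K\"osters.

\begin{lemma}[Characteristic polynomial]\label{lem:char}
For $j\in\{0,1,2\}$ and $x\in\R$,
\[
\E\det(G_{D-j}+x)^2\le Cn^{2-j}\alpha_N^{-2}e^{x^2}.
\]
\end{lemma}

We use it together with the expansion
\begin{equation}\label{eq:border}
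\det\begin{pmatrix}k_0&k^\top\\k&B\end{pmatrix}=k_0\det B-k^\top\operatorname{adj}(B)\,k,
\end{equation}
in which $k^\top\operatorname{adj}(B)k$ equals $|k|^2$ times the determinant of the compression of $B$ to $k^\perp$.

\subsection{Tangent Coordinates and Local Minimizers}

For a unit vector $a$, define
\[
T_av:=\ip av\,aa^\top+\tfrac1{\sqrt2}\bigl((P_{a^\perp}v)a^\top+a(P_{a^\perp}v)^\top\bigr),\qquad L_a:=aa^\top+\tfrac1{\sqrt2}P_{a^\perp}.
\]
The map $T_a$ is an isometry onto the tangent space of the rank-one matrices at $aa^\top$, and
\begin{equation}\label{eq:T}
az^\top+za^\top=2T_aL_az,\qquad Aa=L_aT_a^*A,\qquad \det L_a=2^{-N/2}.
\end{equation}

\begin{lemma}[Second-order necessary condition]\label{lem:second}
Almost surely, every local minimizer $u\ne\pm e$ has the following properties, where $I:=\{i:r_i(u)=0\}$. It lies outside $\R e$, and the vectors $(A_iu)_{i\in I}$ are linearly independent. There is $\lambda\in[-1,1]^m$, with $\lambda_i=\sign r_i(u)$ for $i\notin I$, such that $S:=\sum_i\lambda_iA_i$ satisfies
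\[
Su=0,\qquad z^\top Sz\ge0\quad\text{whenever }\ip{A_iu}{z}=0\text{ for all }i\in I.
\]
\end{lemma}

\begin{proof}
The function $f(te)=|t^2-1|\sum_i|y_i|$ has no local minimizers other than $t=\pm1$. Linear independence follows from Lemma~\ref{lem:KR}, applied to each subfamily of residuals. The inclusion $0\in\partial f(u)$ provides $\lambda$. Near $u$, on the manifold $\{r_I=0\}$, the loss coincides with $\sum_i\lambda_ir_i$. This quadratic has zero gradient at $u$ and Hessian $2S$, so $S$ is nonnegative on the tangent space.
\end{proof}

In particular $|I|\le n$, so for $m>n$ all points counted by $\cN$ are spurious.

\section{A Benign Landscape Above the Threshold}\label{sec:upper}

\begin{theorem}[Upper bound]\label{thm:upper}
If $m\ge n^{10}$, then
\[
\E\,\cN\le(1+o(1))\sqrt{\frac{\pi n\,2^n}{8m}} .
\]
In particular, if $m/(n2^n)\to\infty$, then with probability tending to one $\pm u^\star$ are the only local minimizers of $f$.
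\end{theorem}

At a critical point near the origin, $S$ has a negative eigenvalue of order $m$, while its random part has norm of order $\sqrt{nm}$. An active manifold of positive dimension is unlikely to avoid the negative direction. The count is therefore dominated by points at which $n$ residuals vanish.

\begin{proof}
\emph{Geometry.} Fix $u\notin\R e$. Put $\rho=|u|^2$, $a=u/|u|$, $\beta=\ip ae$, $d=1-\beta^2$, and $\bar e=(e-\beta a)/\sqrt d$. Then $M_u=d\,(sT_av-\bar e\bar e^\top)$ for a unit vector $v$, where
\[
s^2=(\rho-\beta^2)^2/d^2+2\beta^2/d .
\]
Since $1/d\le1+s^2$ and $s^2\ge(\rho-\beta^2)^2+2\beta^2$, we have
\begin{equation}\label{eq:geom}
|M_u|^{-1}\le\sqrt{1+s^2},\qquad \rho\le2s,\qquad s^2\ge(1-2s)(\rho^2+2\beta^2).
\end{equation}
Split $A_i=T_ag_i+a_i\bar e\bar e^\top+B_i$ into orthogonal, hence independent, parts. Regressing $g_i$ on the standard normal variable $\tilde r_i=r_i(u)/|M_u|$ gives
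\[
g_i=\Sigma^{1/2}(s\tilde r_iv+\tilde g_i),\qquad \Sigma=\mathrm{Id}-\tfrac{s^2}{1+s^2}vv^\top,
\]
where the $\tilde r_i,\tilde g_i,B_i$ are independent and standard Gaussian in their respective spaces.

\emph{Counting critical points.} Fix $I$ with $|I|=n-k$ and fix signs $\lambda_i$ for $i\notin I$. We apply Lemma~\ref{lem:KR} to $(u,\lambda_I)\mapsto(r_I(u),2Su)$, with $\psi$ the indicator of the conditions in Lemma~\ref{lem:second}. Let $J$ and $\tilde J$ have rows $g_i$ and $\tilde g_i$ for $i\in I$, and let $\cK=\ker J$. In the coordinates $2|u|L_az$, the derivative at a zero is
\[
\begin{pmatrix}J&0\\S/\rho&J^\top\end{pmatrix},
\]
by \eqref{eq:T} and $Sa=0$. Its absolute determinant is $\det(JJ^\top)\,|\det(S|_\cK/\rho)|$, and the second-order condition reads $S|_\cK\succeq0$. In the same coordinates, the gradient $2Su$ becomes $\sum_i\lambda_ig_i$ and the volume element becomes $2^{N/2}\rho^{n-1}d\rho\,da$. The case $k=n$ contributes nothing, because $Sa=0$.

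Summing over the signs amounts to setting $\lambda_i=\sign\tilde r_i$ for $i\notin I$. The choice of $I$, the integral over $\lambda_I$, and the density of $r_I(u)$ at zero together contribute at most $(\mu m/|M_u|)^{n-k}/(n-k)!$. Put $\Lambda=\sum_{i\notin I}|\tilde r_i|$. Given $\tilde r$ and $\tilde J$, the vector $\Sigma^{-1/2}\sum_i\lambda_ig_i$ is Gaussian with mean $s\Lambda v+\tilde J^\top\lambda_I$ and covariance $(m-n+k)\,\mathrm{Id}$. The inequality $|p+q|^2\ge(1-n^{-2})|p|^2-n^2|q|^2$ bounds the density of $\sum_i\lambda_ig_i$ at zero by
\[
(1+o(1))\sqrt{1+s^2}\,(2\pi m)^{-n/2}\exp\Bigl(-(1-n^{-2})\frac{s^2\Lambda^2}{2m}+\frac{n^3|\tilde J|^2}{2m}\Bigr).
\]
On $\{r_I=0\}$ we have $J=\tilde J\Sigma^{1/2}$, so $\det(JJ^\top)\le\det(\tilde J\tilde J^\top)$. The weight $\det(\tilde J\tilde J^\top)e^{n^3|\tilde J|^2/(2m)}$ has mean $(1+o(1))\,n!/k!$. Under this weight, $\ker\tilde J$ is still a uniformly random subspace.

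\emph{The second-order obstruction.} At a zero, $\ip S{M_u}=|M_u|\Lambda$, and hence
\[
S=-\sqrt{1+s^2}\,\Lambda\,\bar e\bar e^\top+|\lambda|\,B,\qquad B:=|\lambda|^{-1}\textstyle\sum_i\lambda_iB_i .
\]
The matrix $B$ is independent of all $\tilde r_i$ and $\tilde g_i$, and $\E\|B\|^q\le(C\sqrt n)^q$ for $q\le2n$. If $S|_\cK\succeq0$, then
\[
\det(S|_\cK/\rho)\le(\sqrt m\,\|B\|/\rho)^k,\qquad |P_\cK\bar e|^2\le\sqrt m\,\|B\|/\Lambda .
\]
For $s\le1$ we have $|P_\cK\bar e|\ge\frac12|P_{\ker\tilde J}\Sigma^{-1/2}\bar e|$ and $|\Sigma^{-1/2}\bar e|\ge1$. A unit vector projects onto a uniformly random $k$-dimensional subspace with length at most $t$ with probability at most $(Ct\sqrt n)^k$. So the second inequality has probability at most $\pi_k:=\min\{1,(Cn\sqrt m\,\|B\|/\Lambda)^{k/2}\}$. Set $\pi_k:=1$ for $s>1$. With $x=\mu\sqrt m\,\rho$, we obtain
\[
\E\,\cN\le(1+o(1))\frac{2^{N/2}}{(2\pi)^{n/2}}\sum_{k=0}^{n-1}\binom nk\iint(1+s^2)^n\,\E\Bigl[e^{-(1-n^{-2})\frac{s^2\Lambda^2}{2m}}\|B\|^k\pi_k\Bigr]x^{n-1-k}\,dx\,da .
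\]

\emph{Integration.} For $s>n^{-3}$, the Cauchy--Schwarz inequality and $\Lambda^2\ge\sum_{i\notin I}\tilde r_i^2$ give
\[
\E e^{-s^2\Lambda^2/(4m)}\le\bigl(\E e^{-\Lambda^2/(4mn^6)}\bigr)^{1/2}\Bigl(1+\frac{s^2}{2m}\Bigr)^{-(m-n)/4}\le\frac{m^{Cn}e^{-cm/n^6}}{(1+s^2)^{2n}} .
\]
As $s\ge\rho/2$, this region contributes at most $m^{Cn}e^{-cm/n^6}\le1/m$. The same bound holds for $s\le n^{-3}$ on the event $\Lambda<(1-n^{-3})\mu m$, whose probability is at most $e^{-cm/n^6}$.

In the remaining case, \eqref{eq:geom} bounds the exponential by $\exp\bigl(-(1-2n^{-2})(x^2/2+\mu^2m\beta^2)\bigr)$. For uniformly distributed $a$, the density of $\beta$ is at most $\sqrt{n/(2\pi)}$. Moreover, $(2\pi)^{-n/2}\Omega_n\int_0^\infty x^{n-1}e^{-x^2/2}dx=1$. The term $k=0$ is therefore at most
\[
(1+o(1))\,2^{N/2}\sqrt{\frac n{2\pi}}\sqrt{\frac{\pi}{\mu^2m}}=(1+o(1))\sqrt{\frac{\pi n2^n}{8m}} .
\]
The $k$th term is at most $(Cn^{9/4}m^{-1/4})^k$ times this quantity, and these factors sum to $o(1)$ over $k\ge1$.
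\end{proof}

\section{Spurious Local Minimizers Below the Threshold}\label{sec:lower}

A local minimizer $u$ is \emph{sharp} if $f(u+z)-f(u)$ is at least a positive multiple of $|z|$ for small $z$.

\begin{theorem}[Lower bound]\label{thm:lower}
There is an absolute constant $K$ with the following property. Suppose that $m\ge n^K$ and $nm/2^n\to0$, and let $\epsilon_n>0$ tend to zero. Then, with probability tending to one, $f$ has at least
\[
\epsilon_n\sqrt{\frac{2^n}{nm}}
\]
sharp spurious local minimizers of norm $\Theta((n/m)^{1/4})$.
\end{theorem}

Together, the two theorems describe the whole exponential range. Let $m=\lceil2^{\gamma n}\rceil$. If $0<\gamma<1$, then $n^{-1}\log_2\cN\to(1-\gamma)/2$ in probability. If $\gamma>1$, then $\PP(\cN=0)\to1$.

\medskip
\noindent\textbf{Structure of the proof.}
Near the origin, most residuals have a fixed sign, and their sum is a Gaussian quadratic form. Intuitively, the spurious minimizers form clusters along its eigenvectors, and the size of a cluster is inversely proportional to a characteristic polynomial, which fluctuates strongly. We therefore weight each minimizer by that polynomial. The weighted count has mean at least $(1-o(1))\mathcal E$, and distant pairs reproduce $\varrho_2$. For nearby pairs, we use the fact that the subdifferentials of a convex function at distinct points have disjoint interiors.

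We fix a large absolute constant $K_0$, put $R_0:=n^{K_0}$, and then take $K$ large in terms of $K_0$. The symbol $\poly$ stands for $n^C$, where $C$ may change between occurrences but never depends on $K_0$ or $K$. Note that $\log m\le n$.

\subsection{Separating a Gaussian Quadratic Form}

Let $\tau=n^3/\sqrt m$ and $\cJ=\{i:|y_i|\le\tau\}$, and put
\[
\pi_0:=\PP(|y_1|\le\tau,\ |A_1|\le n^2),\quad \kappa:=\mu|\cJ|/\pi_0,\quad \sigma:=\sqrt{m-|\cJ|},\quad Y:=\textstyle\sum_{i\notin\cJ}|y_i| .
\]
With probability tending to one, we have $\kappa,\sigma^2,Y\in[m/2,m]$, $|\cJ|\le n^3\sqrt m$, and $\max_i|A_i|\le n^2$. We condition on $\cJ$ and $(y_i)_{i\notin\cJ}$ satisfying the first two conditions, and on the event $\max_{i\in\cJ}|A_i|\le n^2$. The matrices $(A_i)_{i\in\cJ}$ are then i.i.d., with density $\pi_0^{-1}\one\{|y|\le\tau,|A|\le n^2\}$ relative to the GOE. They are independent of
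\[
W:=-\sum_{i\notin\cJ}\sign(y_i)A_i=\begin{pmatrix}-Y&\sigma b^\top\\ \sigma b&\sigma Z\end{pmatrix}\quad\text{on }\R e\oplus e^\perp .
\]
Here $Z\sim\mathrm{GOE}(N)$, and $b$ is an independent vector whose coordinates are i.i.d.\ with density $\varphi(t)=\pi^{-1/2}e^{-t^2}$.

Write $u=w(a+\theta e)$ with $w>0$ and $a\perp e$ a unit vector, and set $x=\kappa w^2/\sigma$. We work in the region
\[
\cU:=\{u:x\in\cX,\ |\theta|<n/\sqrt m\},\qquad\text{where}\quad du=\frac{w^n}{2x}\,d\theta\,dx\,da .
\]
On $\cU$ we have $w^2\asymp\sqrt{n/m}$ and $|M_u|=1+O(n/m)$. Also, $|\ip A{uu^\top}|<\tau$ whenever $|A|\le n^2$. Hence, with probability tending to one,
\begin{equation}\label{eq:split}
f(u)=Y+u^\top Wu+\sum_{i\in\cJ}|r_i(u)|\qquad\text{for all }u\in\cU .
\end{equation}
Let $\cS=\{e,a\}^\perp$, which has dimension $D$, and let $G$ be the compression of $Z$ to $\cS$. Subscripts $e$, $a$, and $\cS$ denote the components of a vector.

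\subsection{A Weighted Count of Vertices}

A \emph{vertex} is a point $u\in\cU$ for which $I=\{i\in\cJ:r_i(u)=0\}$ has $n$ elements. By Lemma~\ref{lem:KR}, almost surely no point of $\cU$ has more. Let $J$ be the matrix with rows $T^*_{u/|u|}A_i$, $i\in I$. Given $\lambda_I\in[-1,1]^n$, put $\lambda_i=\sign r_i(u)$ on $\cJ\setminus I$ and
\[
S_\cJ:=\textstyle\sum_{i\in\cJ}\lambda_iA_i,\qquad S:=W+S_\cJ .
\]

\begin{definition}[Good vertex]
A vertex is \emph{good} if $Su=0$ for some $\lambda_I$ and the following conditions hold.
\begin{enumerate}
\item[(G1)] $\max_{i\in I}|\lambda_i|\le1-n^{-2}$, and the least singular value of $J$ is at least $n^{-4}$.
\item[(G2)] $|r_i(u)|\ge n^{-2}/\kappa$ on $\cJ\setminus I$, and at most $n^3R_0$ indices of $\cJ$ satisfy $|r_i(u)|\le n^2R_0/\kappa$.
\item[(G3)] $|S_\cJ-\kappa uu^\top|\le n^7m^{1/4}$ and $|b|\le n^2$.
\end{enumerate}
\end{definition}

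When \eqref{eq:split} holds, a good vertex satisfies
\[
f(u+z)-f(u)=2\sum_{i\in I}\bigl(|\ip{A_iu}z|-\lambda_i\ip{A_iu}z\bigr)+O(|z|^2),
\]
so by (G1) it is a sharp spurious local minimizer. We define
\[
\omega(u):=\frac{Y}{2\sigma x^N}\,|\det(G+x)|,\qquad X:=\sum_{u\text{ good}}\omega(u).
\]

\begin{proposition}[One-point estimates]\label{prop:one}
We have $\E X\ge(1-o(1))\mathcal E$ and
\[
\E\sum_{u\text{ \rm good}}\omega(u)^2\le Cn^{3/2}\sqrt{m/2^n}.
\]
\end{proposition}

\begin{proof}
We have $Wu/w=(\sigma b_a-Y\theta)e+\sigma(\theta b+Za)$. Under (G3), the equation $Wu=-S_\cJ u$ prescribes the values
\begin{equation}\label{eq:ba}
b_a=Y\theta/\sigma+O(n^8m^{-1/4}),\qquad Za=-xa+O(n^8m^{-1/4}).
\end{equation}
Given $b_\cS$ and $G$, the density of $Wu$ at $-S_\cJ u$ is therefore $(1+o(1))\bar p(u)$, where
\[
\bar p(u):=(\sigma w)^{-n}\varphi(Y\theta/\sigma)\,2^{-1/2}\pi^{-N/2}e^{-x^2/2}.
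\]
As $|Y\theta/\sigma|\le2n$, the condition $|b|\le n^2$ holds whenever $|b_\cS|\le n^2/2$.

For a given vertex, the expectation over $W$ is an integral of this density against $|\det(A_iu)_{i\in I}|\,d\lambda_I$. We sum over vertices by applying Lemma~\ref{lem:KR} to $r_I$. By \eqref{eq:T}, the resulting prefactor is
\[
\binom{|\cJ|}n\frac{2^n\,|\det(2A_iu)_{i\in I}|\,|\det(A_iu)_{i\in I}|}{(\pi_0\sqrt{2\pi}\,|M_u|)^n}=(1+o(1))\,\nu(u)\frac{(\det J)^2}{n!},\qquad \nu(u):=2(\sigma x)^n .
\]
Now $\lambda_I$ is uniform, and $(A_i)_{i\in I}$ are Gaussian conditioned on $r_i(u)=0$ and restricted to $|A_i|\le n^2$. Before this restriction, the rows of $J$ have covariance $\mathrm{Id}-vv^\top$ with $|v|\le Cn/\sqrt m$. Thus the weight $(\det J)^2/n!$ has mean $1-o(1)$.

Each condition on the sensing matrices and on $\lambda_I$ fails with weighted probability $o(1)$. This is clear for $\lambda_I$. Without the weight, the least singular value is below $n^{-4}$, or some $|A_i|$ exceeds $n^2$, with probability $O(n^{-5/2})$. By \eqref{eq:det} and Cauchy--Schwarz, the weighted probability is $O(n^{-1/4})$. The expected number of $i\in\cJ\setminus I$ with $|r_i(u)|\le t$ is at most $2\kappa t$, so Markov's inequality gives (G2). For (G3), let $i\in\cJ\setminus I$. The sum $\sign r_i(u)+\sign y_i$ vanishes on $\{|y_i|>\tau,|A_i|\le n^2\}$, so rotation invariance gives
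\[
\E\bigl[(\sign r_i(u)+\sign y_i)A_i\bigr]=\pi_0^{-1}\bigl(\mu-O(e^{-cn^4})\bigr)\bigl(M_u/|M_u|+ee^\top\bigr).
\]
Also $|\E[\sign(y_i)A_i]|\le\tau$. Hence the inactive part of $S_\cJ$ has mean $\kappa uu^\top+O(n^6)$ and total variance at most $n^7\sqrt m$. The active part has norm at most $n^3$, and Chebyshev's inequality gives (G3).

Integrating over $\theta$ and $a$ turns $\nu\bar p\,du$ into
\begin{equation}\label{eq:intensity}
(1-o(1))\,\frac{2\sigma}Y\,\alpha_Nx^Ne^{-x^2/2}\,dx .
\end{equation}
Since $G\sim\mathrm{GOE}(N-1)$, the first claim follows from \eqref{eq:rho1}. By Lemma~\ref{lem:char}, the second expectation is at most $C\sqrt m\,n^2\alpha_N^{-1}\sup_{\cX}x^{-N}e^{x^2/2}$. Stirling's formula completes the proof.
\end{proof}

\subsection{Pairs of Vertices}\label{sec:pairs}

Let $u,u'\in\cU$ with $u'\ne\pm u$, and let primes mark objects attached to $u'$. Define
\[
\Delta:=u'u'^\top-uu^\top,\qquad R:=\kappa|\Delta|\le C\sqrt{nm},\qquad \Pi:=\operatorname{span}\{M_u,M_{u'}\}.
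\]
The inequality $|\Delta|\ge|u-u'|\,|u+u'|/\sqrt2$ and the bound on $\theta,\theta'$ give $|\ip{M_u}\Delta|\le Cn|\Delta|/\sqrt m$. Hence the angle between $M_u$ and $M_{u'}$, and the area they span, both equal $(1+O(n^2/m))|\Delta|$. We apply Lemma~\ref{lem:KR} to $(r_I(u),r_{I'}(u'))$ and sum over index sets with $|I\cap I'|=j$. For $\psi\ge0$, this yields
\begin{equation}\label{eq:pair}
\E\!\!\sum_{\text{vertices }u'\ne\pm u}\!\!\psi\le(1+o(1))\Bigl(\frac\kappa2\Bigr)^{2n}\!\iint\sum_{j=0}^nc_j(R)\,\E_j\Bigl[|\det(2A_iu)_{I}|\,|\det(2A_iu')_{I'}|\,\psi\Bigr]du\,du',
\end{equation}
where
\[
c_j(R):=\frac{(\mu/R)^j}{j!\,((n-j)!)^2}.
\]
Under $\E_j$, the matrices indexed by $I\cup I'$ are Gaussian conditioned on their vanishing residuals, and $\psi$ is set to zero if some $|A_i|$ exceeds $n^2$.

Call an index of $\cJ\setminus(I\cup I')$ \emph{crossing} if $r_i(u)r_i(u')<0$. The number $k_\times$ of crossing indices is binomial with mean $(1+O(m^{-1/2}))\mu R/2$. In upper bounds we may ignore the conditioning of the crossing matrices on $|A_i|\le n^2$, at the cost of a factor $(1+e^{-cn^4})^m=1+o(1)$.

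If $i$ is crossing or belongs to $I\cup I'$, then $P_\Pi A_i$ lies in the thin double wedge $\{r_i(u)r_i(u')\le0\}$. Therefore
\begin{equation}\label{eq:zeta}
P_\Pi A_i=\zeta_i\bigl(\Delta/|\Delta|+O(n/\sqrt m)\bigr),\qquad \zeta_i:=\sign\ip{A_i}\Delta\,|P_\Pi A_i|,
\end{equation}
and $P_{\Pi^\perp}A_i$ is an independent standard Gaussian. The four types of indices are as follows, where ``free'' means that the multiplier ranges over $[-1,1]$.
\begin{equation}\label{eq:types}
\begin{array}{l|ccc}
\text{type}&\text{law of }\zeta_i&\lambda_i&\lambda_i'\\ \hline
I\cap I'&\zeta_i=0&\text{free}&\text{free}\\
I\setminus I'&\text{standard normal}&\text{free}&\sign\zeta_i\\
I'\setminus I&\text{standard normal}&-\sign\zeta_i&\text{free}\\
\text{crossing}&\text{density }\frac12|\zeta|e^{-\zeta^2/2}&-\sign\zeta_i&\sign\zeta_i
\end{array}
\end{equation}
With $\delta_i:=\lambda_i'-\lambda_i$, we have $S'-S=\sum_i\delta_iA_i$, where the sum runs over these indices.

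The next two propositions are proved from \eqref{eq:pair} in Appendices~\ref{app:far} and~\ref{app:near}. Their sums run over ordered pairs of good vertices.

\begin{proposition}[Distant pairs]\label{prop:far}
$\E\sum_{R>R_0}\omega(u)\omega(u')\le(1+o(1))\int_{\cX^2}\varrho_2+o(1)$.
\end{proposition}

\begin{proposition}[Nearby pairs]\label{prop:near}
$\E\sum_{0<R\le R_0}\omega(u)\omega(u')\le Cn^{0.9}\log R_0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Since $m=o(2^n/n)$, Proposition~\ref{prop:one} shows that the pairs $u'=\pm u$ contribute $o(n)$ to $\E X^2$. Propositions~\ref{prop:far} and~\ref{prop:near}, together with \eqref{eq:rigid}, then give $\E X^2\le(1+o(1))\mathcal E^2$. As $\E X\ge(1-o(1))\mathcal E$, we conclude that $X/\mathcal E\to1$ in probability. By Cauchy--Schwarz, the number of good vertices is at least $X^2/\sum_{u\text{ good}}\omega(u)^2$. By Markov's inequality and Proposition~\ref{prop:one}, this ratio exceeds $\epsilon_n\sqrt{2^n/(nm)}$ with probability tending to one. All estimates are uniform in the conditioned data, and \eqref{eq:split} holds with probability tending to one.
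\end{proof}

\section{Conclusion}\label{sec:conclusion}

Replacing the squared loss by the $\ell_1$-loss raises the sample complexity of a benign landscape in rank-one sensing from $\Theta(n)$ to $2^{n+O(\log n)}$, even without outliers. Three questions are not addressed here. Theorem~\ref{thm:lower} does not cover $m<n^K$, and we have made no attempt to reduce $K$. The behavior between $2^n/n$ and $n2^n$ is undetermined. Finally, our proofs are limited to rank one.

\appendix
\section{Omitted Proofs}\label{app}

Throughout the appendix, $\xi$ is an independent random variable that is uniform on $[-n^{-8},n^{-8}]$, and $\chi$ is its density.

\subsection{Proof of Lemma~\ref{lem:char}}\label{app:char}

In our normalization, the generating function of K\"osters~\cite[Section~2]{Ko} reads
\[
\sum_{k\ge0}\frac{(2z)^k}{k!}\,\E\det(G_k+x)^2=\frac1{(1-z)^2}\cdot\frac{\exp(2x^2z/(1+z))}{\sqrt{1-z^2}},\qquad|z|<1.
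\]
By Mehler's formula, the last fraction has the nonnegative coefficients $H_i(x)^2/(2^ii!)$, where $H_i$ are the Hermite polynomials. Evaluating it at $z=k/(k+1)$ shows that the coefficients with $i\le k$ sum to at most $C\sqrt k\,e^{x^2}$. Hence $\E\det(G_k+x)^2\le C2^{-k}k!\,k^{3/2}e^{x^2}$. The duplication formula gives $\alpha_N^{-2}\asymp2^{-N}N^{-1/2}(N-1)!$, and the lemma follows. \qed

\subsection{Proof of Proposition~\ref{prop:far}}\label{app:far}

Write $a'=\cos\vartheta\,a+\sin\vartheta\,\bar a$, where $\bar a\perp a,e$ is a unit vector. By the symmetry $u'\mapsto-u'$, we may take $0<\vartheta\le\pi/2$ and double the result. Put
\[
\tilde u=a+\theta e,\qquad \tilde u'=a'+\theta'e,\qquad \bar u=\frac{\tilde u'-\cos\vartheta\,\tilde u}{\sin\vartheta}=:\bar a+\bar\theta e .
\]
Since $\kappa\Delta=\sigma(x'a'a'^\top-xaa^\top)+O(\poly)$, we have
\[
R=\bar R+O(\poly),\qquad \bar R:=\sigma\bigl((x-x')^2+2xx'\sin^2\vartheta\bigr)^{1/2}.
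\]
We write $\eps$ for $\poly\cdot\bar R^{-1/2}$. It dominates $\poly\cdot m^{-1/4}$, and it is at most $n^{-2}$ when $K_0$ is large.

\emph{Concentration of the crossing terms.} Define $\tilde R$ and $H$ by
\[
\tilde R=2\sum_{\text{crossing}}|\zeta_i|,\qquad 2\sqrt{k_\times}\,H=\sum_{\text{crossing}}\delta_iP_{\Pi^\perp}A_i .
\]
Given the $\zeta_i$ and the active matrices, $H$ is standard Gaussian in $\Pi^\perp$. By Bernstein's inequality, outside an event of probability $e^{-cn^4}$,
\[
|k_\times-\mu R/2|+|\tilde R-R|\le n^3\sqrt R,\qquad |H|\le n^2 .
\]
By \eqref{eq:pair}, the expected number of pairs of vertices that violate these bounds is at most $e^{Cn^2-cn^4}$. The variable $\sup_\cU\omega^2$ is independent of $(A_i)_{i\in\cJ}$ and has mean at most $e^{Cn^2}$, so these pairs contribute $o(1)$. For all other pairs, \eqref{eq:zeta} gives
\begin{equation}\label{eq:diff}
S'-S=\tilde R\frac\Delta{|\Delta|}+2\sqrt{k_\times}\,H+O(\poly)=\sigma(x'a'a'^\top-xaa^\top)+O(\poly\sqrt R),
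\end{equation}
where the first error term does not depend on $H$.

\emph{The equations for $W$.} The pair $(Wu,Wu')$ has no density, because $W$ is symmetric. However, if both vertices are good, then (G1) lets us adjust $\lambda'_{I'}$ within the cube so that
\begin{equation}\label{eq:moll}
S\tilde u=0,\qquad S'\tilde u'+\xi a=0 .
\end{equation}
The adjustment preserves (G3) up to a factor of two. These equations force $\xi=-\mathcal D$, where $\mathcal D:=\tilde u^\top(S'-S)\tilde u'$. By \eqref{eq:diff}, it follows that $\sigma\cos\vartheta\,|x-x'|\le\poly\sqrt R$. Treating the cases $\cos\vartheta\ge\frac12$ and $\cos\vartheta<\frac12$ separately, we find
\begin{equation}\label{eq:domain}
R_0/2\le\bar R\asymp\sqrt{nm}\,\sin\vartheta,\qquad \cos\vartheta\,|x-x'|\le\eps\sin\vartheta .
\end{equation}
In particular, $|\bar\theta|\le\poly/R$. From \eqref{eq:diff} and \eqref{eq:moll},
\[
S\bar u=-\frac{(S'-S)\tilde u'+\xi a}{\sin\vartheta}=-\sigma\bigl(x'\bar a+O(\eps)\bigr).
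\]
By (G3), $S_\cJ\tilde u=\sigma(xa+O(\eps))$ and $S_\cJ\bar u=O(\sigma\eps)$. Hence, up to errors $O(\eps)$,
\begin{equation}\label{eq:eig}
b_a=Y\theta/\sigma,\qquad \ip b{\bar a}=Y\bar\theta/\sigma,\qquad Za=-xa,\qquad Z\bar a=-x'\bar a .
\end{equation}
Condition on the projection of $b$ onto $\{e,a,\bar a\}^\perp$ and on the compression $\bar G\sim\mathrm{GOE}(N-2)$ of $Z$ to this space. The vector $(W\tilde u,\,W\bar u+\xi a/\sin\vartheta)$ is a triangular affine image of the $2n$ variables $b_a$, $\ip b{\bar a}$, $Za$, $P_{a^\perp}Z\bar a$, and $\xi$, with Jacobian $\sigma^{2n-1}/\sin\vartheta$. At the point prescribed by \eqref{eq:moll}, the density of $(Wu,Wu'+\xi w'a)$ is thus at most
\begin{equation}\label{eq:dens2}
(1+o(1))\,\frac{\chi(\mathcal D)\,\varphi^+(Y\theta/\sigma)\,\varphi^+(Y\bar\theta/\sigma)\,e^{-(x^2+x'^2)/2}}{2\pi^{N-1/2}\,(ww')^n\,\sigma^{2n-1}\sin^{n-1}\vartheta}.
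\end{equation}
Here $\varphi^+(t):=\sup_{|t'-t|\le1/n}\varphi(t')$ has integral $1+o(1)$.

\emph{The weights.} By \eqref{eq:eig}, both $G+x$ and $G'+x'$ have the form \eqref{eq:border}, with $B=\bar G+x$ and $B=\bar G+x'$ respectively. In both cases $|k|\le\eps$ and $|k_0|\le|x-x'|+\eps$. Lemma~\ref{lem:char} bounds the second moments of $\det B$ and, by polarization, of the entries of $\operatorname{adj}B$. With \eqref{eq:rho2}, this gives $\varrho_2\le\poly$ on $\cX^2$ and
\begin{equation}\label{eq:weights}
\alpha_N\alpha_{N-1}e^{-(x^2+x'^2)/2}\,\E_{\bar G}\sup|\det(G+x)\det(G'+x')|\le|x-x'|\,\varrho_2(x,x')+\eps ,
\end{equation}
where the supremum is over the errors in \eqref{eq:eig}.

\emph{Averaging over $H$.} Let $\Theta=\frac12(\tilde u\tilde u'^\top+\tilde u'\tilde u^\top)$. By \eqref{eq:diff},
\[
\mathcal D=(\tilde R/R)\,\sigma\cos\vartheta\,(x'-x)+O(\poly)+2\sqrt{k_\times}\ip H\Theta .
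\]
We have $|\Theta|^2=\frac12(1+\cos^2\vartheta)+o(1)$. Under \eqref{eq:domain}, the inner products of $\Theta$ with $M_u$ and $\Delta/|\Delta|$ are $o(1)$. The last term above is therefore Gaussian with variance $(1+o(1))V$, where $V:=\mu\bar R(1+\cos^2\vartheta)$. We now drop the restriction on $|H|$. Since $\poly=o(\sqrt V)$,
\[
\E_H\chi(\mathcal D)\le q:=\frac{1+o(1)}{\sqrt{2\pi V}}\exp\Bigl(-(1-o(1))\frac{\sigma^2\cos^2\vartheta\,(x-x')^2}{2V}\Bigr).
\]

\emph{Integration.} We integrate \eqref{eq:dens2} over $\lambda_I$ and $\lambda'_{I'}$ as in Proposition~\ref{prop:one}. The prefactors in \eqref{eq:pair} become $(1+o(1))\nu(u)\nu(u')$ times
\[
\sum_jc_j(R)\,\E_j\bigl[(\det J)^2(\det J')^2\bigr]\le1+\poly\sum_{j\ge1}\frac{(n^2/R)^j}{j!}=1+o(1),
\]
by \eqref{eq:det}. After integration over $a$ and $\bar a$, the element $du\,du'$ becomes
\[
\frac{(ww')^n}{4xx'}\,\Omega_N\Omega_{N-1}\sin^{N-1}\vartheta\;d\theta\,d\bar\theta\,d\vartheta\,dx\,dx' .
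\]
The integrals over $\theta$ and $\bar\theta$ give at most $(1+o(1))\sigma^2/Y^2$. Collecting the factors and using \eqref{eq:weights}, we bound the sum in the proposition by
\[
o(1)+(2+o(1))\int_{\eqref{eq:domain}}\sigma q\,\bigl(|x-x'|\,\varrho_2(x,x')+\eps\bigr)\frac{d\vartheta}{\sin\vartheta}\,dx\,dx' .
\]
On $\{\cos\vartheta\le1/n\}$, the quantity $V$ is constant up to a factor $1+o(1)$, so
\[
\int\sigma q\,\frac{d\vartheta}{\sin\vartheta}\le\min\Bigl\{\sigma,\frac{1+o(1)}{2|x-x'|}\Bigr\}.
\]
This region contributes at most $(1+o(1))\int_{\cX^2}\varrho_2+\poly\cdot m^{-1/4}\log m$. On $\{\cos\vartheta>1/n\}$, the term in parentheses is at most $\poly\cdot\bar R^{-1/2}$ by \eqref{eq:domain}, and $\int\sigma q\,dx'\le Cn$. Since $\bar R\asymp\sqrt{nm}\sin\vartheta$, this region contributes at most $\poly\cdot R_0^{-1/2}=o(1)$. \qed

\subsection{A Convex Comparison Model}\label{app:convex}

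Fix $h\in\R^n\setminus\{0\}$ and $0\le j<n$. Take index sets $I,I'$ of size $n$ with $|I\cap I'|=j$, together with a Poisson number of crossing indices with mean $\mu|h|/2$. Draw $\zeta_i,\lambda_i,\lambda_i'$ according to \eqref{eq:types}, with independent uniform free multipliers. Let $g_i$ be $\zeta_ih/|h|$ plus an independent standard Gaussian vector in $h^\perp$. In this subsection, $J$ and $J'$ have rows $(g_i)_{i\in I}$ and $(g_i)_{i\in I'}$. We define a measure by
\[
\cP_h[\Phi]:=\sum_{j<n}c_j(|h|)\,\E_j\bigl[(\det J)^2(\det J')^2\,\Phi(p)\bigr],\qquad p:=\sum_i\delta_ig_i .
\]
The family $(\cP_h)$ is equivariant under orthogonal maps. Although $\cP_h$ can have a very large total mass, convexity imposes the following constraint.

\begin{lemma}[Sum rule]\label{lem:sum}
For every Borel $\Phi\ge0$, we have $\int_{\R^n}\cP_h[\Phi]\,dh\le\int_{\R^n}\Phi(p)\,dp$.
\end{lemma}

\begin{proof}
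Let $\gamma$ be the standard Gaussian measure on $\R^n$. Draw $g_1,\dots,g_n$ with density $\det(g_1,\dots,g_n)^2/n!$ relative to $\gamma^{\otimes n}$, and draw $\lambda$ uniformly from $[-1,1]^n$. Let $\Xi$ be an independent Poisson process on $\R^n\times\R$ with intensity $\frac12\gamma(dg)\,ds$. The function
\[
\phi(h)=\sum_{i\le n}\bigl(|\ip{g_i}h|-\lambda_i\ip{g_i}h\bigr)+\sum_{(g,s)\in\Xi}\bigl(|s+\ip gh|-|s|-\sign(s)\ip gh\bigr)
\]
is a locally finite sum of convex functions. If $p$ is interior to $\partial\phi(h)$, then $h$ is the unique minimizer of $\phi-\ip p\cdot$. Hence
\[
\sum_h\int_{\partial\phi(h)}\Phi\le\int\Phi,
\]
where $h\ne0$ ranges over the points at which $n$ of the kink hyperplanes meet.

We compute the mean of the left side by Mecke's formula and the coarea formula. Consider the points that lie on $j$ of the first $n$ hyperplanes. Choosing these hyperplanes gives a factor $\binom nj(\sqrt{2\pi}|h|)^{-j}$. The other $n-j$ hyperplanes give $2^{j-n}/(n-j)!$, and the Jacobian is $|\det J'|$. The set $\partial\phi(h)$ is the parallelepiped swept out by $\sum_i\delta_ig_i$ as $\lambda'_{I'}$ varies, and it has volume $2^n|\det J'|$. The hyperplanes that separate $0$ from $h$ have normals with intensity $\frac12|\ip gh|\gamma(dg)$, which matches the crossing indices. Multiplying these factors by the density $(\det J)^2/n!$ gives $c_j(|h|)(\det J)^2(\det J')^2$. So the mean is $\int\cP_h[\Phi]\,dh$.
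\end{proof}

For $h\perp e$, write $p_\cS=\eta h_\cS+p_\perp$ with $p_\perp\perp h_\cS$, and put $v=|p_\perp|^2/|h_\cS|^2$. Let $\cR$ be the set on which $|h|,|p|\le R_0^2$ and $|h_\cS|,|p_\cS|\ge R_0^{-2}$.

\begin{lemma}[Local pair integral]\label{lem:local}
Uniformly for $x\in\cX$,
\[
\mathcal Z(x):=\frac1{\Omega_D}\int_{e^\perp}\cP_h\Bigl[\one_\cR\,\chi(p_a)\,|h_\cS|^{-D}e^{x^2(1-\eta^2-2v)/2}\bigl((1-\eta)^2+v^2\bigr)\Bigr]dh\le Cn^{-1.6}\log R_0 .
\]
\end{lemma}

\begin{proof}
We split the support of the integrand into
\[
\mathcal G_1=\{v\ge n^{-0.9}\},\qquad \mathcal G_2=\{v<n^{-0.9},\ |1-\eta|\le n^{-0.8},\ p_e^2\le|h_\cS|^2/n\},
\]
and the remainder $\mathcal B$.

\emph{The sets $\mathcal G_1$ and $\mathcal G_2$.} Since $x^2=D+O(\sqrt D)$, we have $\sup_{t>0}t^{D/2}e^{x^2(1-t)/2}\le C$. Taking $t=\eta^2+v=|p_\cS|^2/|h_\cS|^2$ gives
\[
|h_\cS|^{-D}e^{x^2(1-\eta^2-2v)/2}\le C|p_\cS|^{-D}e^{-x^2v/2}.
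\]
Let $\bar p=P_{a^\perp}p$ and $\Phi(p)=\chi(p_a)|\bar p|^{-N}\one\{R_0^{-2}\le|\bar p|\le R_0^2\}$. The value $\cP_h[\Phi]$ depends only on $h_a$ and $|P_{a^\perp}h|$. Polar coordinates and Lemma~\ref{lem:sum} therefore give
\begin{equation}\label{eq:sumuse}
\frac1{\Omega_D}\int_{e^\perp}|h_\cS|\,\cP_h[\Phi]\,dh=\frac1{\Omega_N}\int_{\R^n}\cP_h[\Phi]\,dh\le4\log R_0 .
\end{equation}
On $\mathcal G_2$ we have $|\bar p|^2\le(1+2/n)|p_\cS|^2$ and $|\bar p|\asymp|h_\cS|$. The integrand is then at most $Cn^{-1.6}|h_\cS|\Phi(p)$.

On $\mathcal G_1$, put $Q=|p_\perp|^2/(|p_\perp|^2+p_e^2)$, so that $|p_\cS|^2\ge Q|\bar p|^2$. The integrand is at most
\[
R_0^Ce^{-cn^{0.1}}Q^{-(D-2)/2}\,|h_\cS|\,\Phi(p).
\]
Both $\cP_h$ and $\Phi$ are invariant under rotations that fix $a$ and $h_\cS$. Under a uniformly random such rotation, $Q$ has the $\mathrm{Beta}(\frac{D-1}2,\frac12)$ law, so $Q^{-(D-2)/2}$ has mean $O(\sqrt n)$. By \eqref{eq:sumuse}, both sets satisfy the claimed bound.

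\emph{The set $\mathcal B$.} On $\cR$, the factors $\chi$ and $(1-\eta)^2+v^2$ are at most $R_0^C$, and so is $\Omega_D^{-1}\int|h_\cS|^{-D}dh$. It thus suffices to prove that
\begin{equation}\label{eq:bad}
\cP_h\bigl[e^{x^2(1-\eta^2)/2}\one_{\mathcal B}\bigr]\le e^{-n^{0.2}}\qquad\text{whenever }|h|\ge R_0^{-2}.
\end{equation}
Note that the exponential is always at most $e^n$.

Suppose first that $|h|\le n^{1.85}$. Given the $\delta_i$, the vector $p_\perp$ is a centered isotropic Gaussian in dimension $n-3$ with variance $V=\sum_i\delta_i^2$. On $\mathcal B$ we have $|p_\perp|^2\le n^{-0.9}|h|^2$, so
\[
\PP_j(\mathcal B)\le\E_j\min\Bigl\{1,\bigl(Cn^{-1.9}|h|^2/V\bigr)^{(n-3)/2}\Bigr\}.
\]
The variables $(\delta_i)_{i\in I}$ are independent with densities at most $1/2$. Hence $\PP_j(V\le tn)\le(Ct)^{n/2}$ and $\E_j(n/V)^{(n-3)/2}\le C^n$. We use this for $|h|\le n^{1.1}$. For $|h|>n^{1.1}$, the crossing terms give $V\ge|h|$ outside an event of probability $e^{-c|h|}$. In both cases,
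\[
\PP_j(\mathcal B)\le n^{-cn}\min\{1,|h|/n\}^{n-3}.
\]
Moreover,
\[
(n!)^2\sum_{j<n}c_j(|h|)\le\sum_{j<n}\frac{(n^2/|h|)^j}{j!}\le e^n\max\{1,n/|h|\}^n .
\]
H\"older's inequality with exponents $n$ and $n/(n-1)$, together with \eqref{eq:det}, bounds the left side of \eqref{eq:bad} by $C^nn^{-cn}(nR_0^2)^4$.

Suppose next that $|h|>n^{1.85}$. By Cauchy--Schwarz and \eqref{eq:det},
\[
\cP_h[\Psi]\le\poly\cdot e^{n^{0.15}}\max_j(\E_j\Psi^2)^{1/2}\qquad\text{for every }\Psi\ge0.
\]
The crossing terms of $p$ form a compound Poisson sum with mean $h$ and sub-Gaussian jumps. There are at most $2n$ other terms. For every unit vector $o$, Bernstein's inequality gives
\[
\PP_j(|\ip{p-h}o|\ge t)\le Ce^{-c\min\{t^2/|h|,\,t\}},\qquad t\ge n^{1.01}.
\]
If $|h_\cS|<|h|/2$, then $|h_a|\ge|h|/2$, and the event $|p_a|\le n^{-8}$ has probability at most $Ce^{-c|h|}$. This proves \eqref{eq:bad} in that case. Otherwise,
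\[
\PP_j(|1-\eta|\ge t)\le Ce^{-cn^{1.05}t}\quad(t\ge n^{-0.8}),\qquad \PP_j(p_e^2>|h_\cS|^2/n)\le Ce^{-cn^{0.85}} .
\]
Since $e^{x^2(1-\eta^2)}\le e^{3n|1-\eta|}$, we get $\E_j[e^{x^2(1-\eta^2)}\one_{\mathcal B}]\le Ce^{-cn^{0.25}}$, and \eqref{eq:bad} follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:near}}\label{app:near}

By symmetry and the inequality $2\omega\omega'\le\omega^2+\omega'^2$, it suffices to bound the expected sum of $\omega(u)^2$ over good pairs with $0<R\le R_0$ and $\ip u{u'}\ge0$. Call a quantity \emph{negligible} if its norm is at most $R_0^Cm^{-1/4}$, and write $\approx$ for equality up to negligible terms. The constant $K$ is chosen so that negligible terms are much smaller than every power of $1/R_0$ used below.

\emph{Linearizing the second critical equation.} Put $z=u'-u$, so that $|z|/w\le R_0/\sqrt m$. If $I=I'$, then $2\ip{A_iu}z=-z^\top A_iz$ for all $i\in I$. By (G1), this forces $|z|/w\ge n^{-7}$, which is impossible. Hence there is $i\in I'\setminus I$, and (G2) applied to $|r_i(u)|=|\ip{A_i}\Delta|$ gives $R\ge n^{-4}$. Every index in \eqref{eq:types} satisfies $|r_i(u)|\le n^2|\Delta|$. By (G2), there are at most $n^3R_0$ of them, and $|S'-S|\le2n^5R_0$.

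Define $h_e\in\R$ and $h\perp e$ by $2\kappa wL_az=h_ee+h$. The equations $Su=S'u'=0$ give $(S'-S)u'=-Sz$. By \eqref{eq:T},
\[
L_aT_a^*(S'-S)\approx-Sz/w .
\]
We evaluate the right side componentwise. By (G3) and \eqref{eq:ba},
\[
-\frac{\sqrt2\,(Sz)_e}w\approx\frac{Yh_e}{\sigma x}-\ell,\qquad \ell:=\frac{\sqrt2}w\bigl(Y\theta z_a+\sigma\ip{b_\cS}{z_\cS}\bigr).
\]
The number $\ell$ depends only on $(u,h,b_\cS)$, and $|\ell|\le Cn^2R_0$. It follows that $|h_e|\le R_0^2/\sqrt m$. Next, $Su=0$ means $Sa=-\theta Se$, so $(Sz)_a/w=-\theta(Sz)_e/w$ is negligible. Finally,
\[
(Sz)_\cS=P_\cS Sz_\cS+(z_e-\theta z_a)P_\cS Se .
\]
Here $|P_\cS Se|\le2n^2\sqrt m$ and $|z_e-\theta z_a|/w\le R_0^C/m$, so (G3) gives $(Sz)_\cS/w\approx\sigma Gz_\cS/w$. Altogether,
\begin{equation}\label{eq:pstar}
T_a^*(S'-S)\approx p^*:=\Bigl(\frac{Yh_e}{\sigma x}-\ell\Bigr)e-\frac{Gh_\cS}x .
\end{equation}

\emph{Coupling with the convex model.} In \eqref{eq:pair}, fix $u,u'$ with $n^{-4}\le R\le R_0$ and $|h_e|\le R_0^2/\sqrt m$, and fix $j<n$. Then $T_ah\approx\kappa\Delta$ and $T_a^*M_u\approx0$. Hence there is a deterministic linear isometry $\tilde T:h^\perp\to\Pi^\perp$ with $\tilde T\approx T_a|_{h^\perp}$. For the indices in \eqref{eq:types}, set
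\[
g_i:=\zeta_ih/|h|+\tilde T^*A_i .
\]
By \eqref{eq:zeta}, $g_i\approx T_a^*A_i$. Given $k_\times$, the $g_i$ have exactly the law of Appendix~\ref{app:convex}. On $\{k_\times\le n^3R_0\}$, the binomial probabilities of $k_\times$ are at most $1+o(1)$ times the Poisson probabilities, because the two means differ negligibly and the success probability is negligible. By (G1), replacing the rows of $J$ and $J'$ by the $g_i$ changes their determinants and least singular values by factors $1+o(1)$. We make this replacement.

Let $\mathcal C$ be the parallelepiped swept out by $p=\sum_i\delta_ig_i$ as $\lambda'_{I'}$ ranges over $[-1,1]^n$. If both vertices are good, then by \eqref{eq:pstar} the multipliers of $u'$ give a point $p\approx p^*$. By (G1), this point is at distance at least $n^{-6}/2$ from the boundary of $\mathcal C$. Also, every product $\delta_i\zeta_i$ is nonnegative, so (G1) gives
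\[
\ip{p^*_\cS}{h_\cS}\approx\ip ph\ge n^{-2}|h|\sum_{i\in I}|\zeta_i|\ge n^{-6}|h|/2 .
\]
Since $n^{-4}/2\le|h|\le2R_0$ and $|p^*|\le3n^5R_0$, we conclude that, for every value of $\xi$,
\begin{equation}\label{eq:event}
p^*+\xi a\in\mathcal C\qquad\text{and}\qquad(h,p^*+\xi a)\in\cR .
\end{equation}

\emph{Integration.} We treat the equation $Su=0$ as in Proposition~\ref{prop:one}, conditionally on $b_\cS$ and $G$, and we replace goodness of $u'$ by the weaker event \eqref{eq:event}. In \eqref{eq:pair}, the first vertex contributes at most $C\nu(u)\bar p(u)(\det J)^2du$, with $\lambda_I$ uniform. The second contributes
\[
(\kappa/2)^n|\det(2A_iu')_{I'}|\,du'=(1+o(1))\,2^{-n}|\det J'|\,dh\,dh_e .
\]
After passing to the Poisson law, $h_e$ appears only in the $e$-component of $p^*$. We integrate over $h_e\in\R$ and average over $\xi$ and $G$, obtaining
\[
\int_\R\E_{\xi,G}\bigl[\det(G+x)^2\,\one_{\eqref{eq:event}}\bigr]dh_e=\frac{\sigma x}Y\int_{\mathcal C}\one_\cR\,\chi(p_a)F(h,p)\,dp .
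\]
Here $F(h,p)$ is the density of $-Gh_\cS/x$ at $p_\cS$, multiplied by $\E[\det(G+x)^2\mid Gh_\cS=-xp_\cS]$. Under this conditioning, $G+x$ has the form \eqref{eq:border} with $k_0=x(1-\eta)$, $|k|^2=x^2v$, and $B=G_{D-1}+x$. Lemma~\ref{lem:char} then gives
\[
F(h,p)\le\Bigl(\frac x{\sqrt\pi\,|h_\cS|}\Bigr)^De^{-x^2(\eta^2/2+v)}\cdot Cn^2\alpha_N^{-2}e^{x^2}\bigl((1-\eta)^2+v^2\bigr).
\]
The integral over $\mathcal C$ equals $2^n|\det J'|$ times an average over $\lambda'_{I'}$, so the factors assemble into $\cP_h$. Using \eqref{eq:intensity} and the definition of $\omega$, we bound the expected sum by
\begin{align*}
&C\sup_{x\in\cX}\alpha_Nx^{-D}e^{-x^2/2}\int_{e^\perp}\cP_h\bigl[\one_\cR\,\chi(p_a)F\bigr]dh\\
&\qquad\le Cn^2\,\frac{\Omega_D}{\alpha_N\pi^{D/2}}\,\sup_{x\in\cX}\mathcal Z(x)\le Cn^{5/2}\sup_{x\in\cX}\mathcal Z(x).
\end{align*}
By Lemma~\ref{lem:local}, this is at most $Cn^{0.9}\log R_0$. \qed

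\end{document}
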